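\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\emptyword}{\epsilon}
\newcommand{\pc}{\mbox{3-1-4-2}}
\newcommand{\pg}{\mbox{2-41-3}}
\newcommand{\btree}{\mbox{$\beta(1,0)$-tree}}
\newcommand{\btrees}{\mbox{$\beta(1,0)$-trees}}

\DeclareMathOperator{\st}{std}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\lmin}{lmin}
\DeclareMathOperator{\lmax}{lmax}
\DeclareMathOperator{\rmax}{rmax}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\ldr}{ldr}
\DeclareMathOperator{\lir}{lir}
\DeclareMathOperator{\leaves}{leaves}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\rt}{root}
\DeclareMathOperator{\lpath}{lpath}
\DeclareMathOperator{\rpath}{rpath}
\DeclareMathOperator{\lsub}{lsub}
\DeclareMathOperator{\bet}{beta}
\DeclareMathOperator{\lab}{label}
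\DeclareMathOperator{\lft}{left}

\title[Layers in nonseparable permutations]
      {Layers and statistics for \\
       $\beta(1,0)$-trees and nonseparable permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Two-stack sortable permutations, nonseparable planar maps, \btrees\
  and permutations avoiding the dashed patterns \pc\ and \pg\ are all
  counted by the same numbers. Claesson, Kitaev and Steingr\'{\i}msson
  found a bijection between the last two families that translates
  seven statistics.

  We give a short, self-contained proof of their theorem. Cut a
  permutation in front of a left-to-right maximum, and slice the right
  part into layers at its left-to-right minima. The permutation avoids
  the two patterns exactly when both parts do and the left part
  consists of successive blocks, each lying directly below a layer.
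  The hard step of the original construction then amounts to letting
  each block change places with its layer. This is visibly reversible,
  and its effect on the statistics can be read off.
\end{abstract}

\maketitle

\section{Introduction}

The permutations that can be sorted by one pass through a stack were
characterized by Knuth~\cite{Kn}. For two passes, West~\cite{We}
conjectured, and Zeilberger~\cite{Ze} proved, that the number of
sortable permutations of length $n$ is
$2(3n)!/\big((n+1)!\,(2n+1)!\big)$. This is also Tutte's~\cite{Tu}
number of rooted nonseparable planar maps with $n+1$ edges, a
coincidence explained bijectively by Goulden and West~\cite{GW} and by
Dulucq et al.~\cite{DGG,DGW}. The latter explanation passes through
the so-called nonseparable permutations. Their reverses are the
permutations avoiding \pc\ and \pg, which, following~\cite{CKS}, we
call \emph{avoiders}.

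The maps were encoded as labeled trees by Jacquard and
Schaeffer~\cite{JS}. A \emph{\btree} is a rooted plane tree whose
nodes carry positive integer labels, such that
\begin{enumerate}
\item every leaf is labeled $1$;
\item the label of an internal node is at most the sum of the labels
  of its children;
\item at the root, equality holds in (2).
\end{enumerate}

Claesson, Kitaev and Steingr\'{\i}msson~\cite[Theorem~9]{CKS} proved
that there is a bijection from \btrees\ with $n$ edges to avoiders of
length $n$ that turns each statistic in the top row below into the one
underneath it (the definitions are in Section~\ref{prel}):
$$
\begin{array}{lllllllll}
  ( &\sub,  &\leaves, &\rt,   &\lpath, &\rpath, &\lsub, &\bet & ) \\
  ( &\comp, &1+\asc,  &\lmax, &\lmin,  &\rmax,  &\ldr,  &\lir & )
\end{array}
$$
Wen and Yan~\cite{WY} recently used this theorem in settling a
conjecture from~\cite{CKS} on two-stack sortable permutations. Our
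purpose is to give a simpler proof of it (Theorem~\ref{thm_f}).

We keep the plan of~\cite{CKS}, which is to decompose trees and
avoiders in parallel, and we take the decomposition of trees from that
paper. The difficulty lies in building the indecomposable avoiders.
In~\cite{CKS} this is done by a map $\psi$ with an intricate
definition. Separate arguments about occurrences of patterns are needed
to recognize indecomposable avoiders, to show that $\psi$ produces
avoiders, that it is injective, that it is surjective, and that it
raises $\lmin$ by one. An easier map $\theta$ is also described there,
but it loses the statistic $\lmin$.

We replace all of these arguments by one description of avoiders,
Lemma~\ref{lemma_layers}. Parts of its ``only if'' direction appear in
the proofs of~\cite[Lemmas~1, 2 and~6]{CKS}. What we add is a condition
that is also sufficient, so that it applies equally to a permutation
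and to its image. The map on avoiders then merely exchanges
neighboring blocks of values. We use no result from the literature,
and in Section~\ref{compare} we check that the bijection obtained is
the very one of~\cite{CKS}.

Lemma~\ref{lemma_layers} is akin to the rule of Chung et
al.~\cite{CGHK} for inserting a new largest letter in a Baxter
permutation. Up to a symmetry, that rule says that a new first letter
goes directly below a left-to-right minimum or directly above a
left-to-right maximum; the lemma inserts a whole prefix in places of
the first kind. Bonichon et al.~\cite{BBF} used the same rule to study
a direct bijection between nonseparable permutations and maps, which
translates ascents and the four kinds of minima and maxima. As
observed in~\cite{CKS}, theirs is a different correspondence from the
one considered here.

\section{Preliminaries}\label{prel}

All words have distinct positive integers as letters, and $\emptyword$
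is the empty word. The \emph{standardization} $\st(w)$ is the
permutation whose letters are in the same relative order as those of
$w$. A subsequence $pqrs$ of a word is an \emph{occurrence} of \pc\ if
$q<s<p<r$. It is an occurrence of \pg\ if $r<p<s<q$ and $q$ and $r$ are
adjacent in the word. A word with no occurrence of either pattern is an
\emph{avoider}. This property depends only on the standardization, and
it is inherited by factors (contiguous subwords).

For words or sets $A_1,\dots,A_m$, possibly empty, we write
$A_1\prec\dots\prec A_m$ if each letter of $A_i$ is smaller than each
letter of $A_j$ whenever $i<j$. The \emph{sum} $\sigma\oplus\tau$ of two
permutations is $\sigma$ followed by $\tau$, with $|\sigma|$ added to
the letters of $\tau$. A nonempty permutation is \emph{indecomposable}
if it is not a sum of two nonempty ones. Each nonempty permutation
$\pi$ is, in a unique way, a sum of indecomposable ones, and
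$\comp(\pi)$ is their number.

A \emph{left-to-right maximum} (\emph{minimum}) is a letter larger
(smaller) than all letters before it, and a \emph{right-to-left
maximum} is a letter larger than all letters after it. These are
counted by $\lmax$, $\lmin$ and $\rmax$. The number of
\emph{ascents}, that is, letters immediately followed by a larger one,
is $\asc$. The lengths of the longest decreasing prefix and the longest
increasing prefix are $\ldr$ and $\lir$.

For a \btree\ $t$, the statistics $\sub(t)$, $\leaves(t)$ and $\rt(t)$
are the number of children of the root, the number of leaves, and the
label of the root. The paths from the root to the leftmost and
rightmost leaves have $\lpath(t)$ and $\rpath(t)$ edges, respectively.
On the first of these paths, $\lsub(t)$ nodes other than the root have
label $1$. To find $\bet(t)$, visit the leaves from left to right. If
all proper ancestors of the current leaf have labels greater than $1$,
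lower each of those labels by $1$, delete the leaf and go on;
otherwise stop. Then $\bet(t)$ is the number of leaves visited,
including the last one.

From now on trees have at least one edge. (For $n=0$ the theorem is a
matter of convention: the one-node tree corresponds to $\emptyword$,
with $\leaves=1+\asc=1$ and all other statistics zero.)

\section{The structure of \btrees}\label{trees}

Call a tree \emph{indecomposable} if its root has a single child, and
let $e$ be the tree with one edge. The tree $u\oplus v$ is formed by
merging the roots of $u$ and $v$, with $u$ on the left, and adding
their labels. For $1\le i\le\rt(u)$, the tree $\lambda_i(u)$ is formed
by putting a new root above the root of $u$ and labeling both of these
nodes $i$. As in~\cite{CKS}, every \btree\ has exactly one of the forms
\begin{equation}\label{tree_forms}
  e,\qquad
  \lambda_i(u)\ \text{ with } 1\le i\le\rt(u),\qquad
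  u\oplus v\ \text{ with $u$ indecomposable},
\end{equation}
and $i$, $u$ and $v$ are unique. Indeed, if the root has several
children, we split off the leftmost one with its subtree. If its only
child is an internal node, then $i$ is the label of that child, and we
recover $u$ by deleting the root and resetting the label of the child
to the sum of its children's labels.

\section{The structure of avoiders}\label{avoiders}

Since $3142$ and $2413$ are indecomposable, $\sigma\oplus\tau$ is an
avoider if and only if $\sigma$ and $\tau$ are. It remains to find a
counterpart of $\lambda_i$.

A \emph{cut} of a permutation $\pi$ is a factorization $\pi=\sigma\rho$
in which $\rho$ begins with a left-to-right maximum of $\pi$. It is the
\emph{$i$th cut} if that maximum is the $i$th from the left, that is,
if $\lmax(\sigma)=i-1$.

Let $y_1<\dots<y_k$ be the left-to-right minima of a nonempty word
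$\rho$, so that $y_k$ is its first letter, and put $y_{k+1}=\infty$.
The \emph{layers} of $\rho$ are the sets
$$
R_j=\{\,y\in\rho : y_j\le y<y_{j+1}\,\},\qquad 1\le j\le k.
$$
For instance, the layers of $86473$ are $\{3\}$, $\{4\}$, $\{6,7\}$ and
$\{8\}$.

\begin{lemma}\label{lemma_layers}
  Let $\pi=\sigma\rho$ be a cut, and let $R_1,\dots,R_k$ be the layers
  of $\rho$. Then $\pi$ is an avoider if and only if $\sigma$ and
  $\rho$ are avoiders and $\sigma=\sigma_1\cdots\sigma_k$ for some,
  possibly empty, words $\sigma_j$ with
  \begin{equation}\label{below}
    \sigma_1\prec R_1\prec\sigma_2\prec R_2\prec\dots\prec\sigma_k\prec R_k.
  \end{equation}
\end{lemma}

\begin{proof}
  The first letter $x$ of $\rho$ exceeds all of $\sigma$. So for each
  letter $a$ of $\sigma$ there is a smallest letter $\bar a$ of $\rho$
  that is greater than $a$. In \eqref{below}, $\sigma_j$ must consist
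  of the letters with $\bar a=y_j$. Hence the factorization exists
  precisely when
  \begin{itemize}
  \item[(a)] every $\bar a$ is a left-to-right minimum of $\rho$, and
  \item[(b)] $\bar a\le\bar b$ whenever $a$ precedes $b$ in $\sigma$.
  \end{itemize}

  Suppose that $\pi$ is an avoider. Then so are its factors $\sigma$
  and $\rho$. If (a) fails for $a$, let $c$ be the first letter of
  $\rho$ that is smaller than $\bar a$. It precedes $\bar a$, and
  $c<a<x$. Thus $c$ has a left neighbor $d$ in $\rho$, with $d>\bar a$,
  and $a\,d\,c\,\bar a$ is an occurrence of \pg. If (b) fails for $a$
  and $b$, then $b<\bar b<a<x$, and $a\,b\,x\,\bar b$ is an occurrence
  of \pc. So (a) and (b) hold.

  Conversely, suppose that $\sigma$ and $\rho$ are avoiders, that (a)
  and (b) hold, and that $pqrs$ is an occurrence of one of the patterns
  in $\pi$. Then $p$ is in $\sigma$ and $s$ is in $\rho$. We show that
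  $\bar p\,qrs$ is an occurrence in $\rho$, a contradiction.

  \emph{The pattern \pc.} Here $q<s<p<r$. If $q$ were in $\sigma$, then
  $\bar q\le s<\bar p$, against (b). So $qrs$ lies in $\rho$, and
  $\bar p\le r$. By (a), $\bar p$ precedes the smaller letter $q$. In
  particular $\bar p\ne r$, so $q<s<\bar p<r$, as required.

  \emph{The pattern \pg.} Here $r<p<s<q$. If $q$ were in $\sigma$, its
  right neighbor $r$ would be too, because $r<q<x$; but then
  $\bar r\le s<\bar q$, against (b). So $qrs$ lies in $\rho$, and
  $\bar p\le s$. By (a), $\bar p$ precedes the smaller letter $r$. In
  particular $\bar p\neq s$, so $r<\bar p<s<q$. As $q$ and $r$ are
  adjacent, $\bar p$ also precedes $q$, as required.
\end{proof}

Now let $\pi$ be an avoider of length $n-1\ge1$, let
$1\le i\le\lmax(\pi)$, and let $\sigma\rho$ be the $i$th cut of $\pi$.
By \eqref{below}, the letters of $\sigma_j$ and $R_j$ together form a
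range of consecutive integers, with $\sigma_j$ at the bottom. We
\emph{exchange} the two: for every $j$, add $|R_j|$ to the letters of
$\sigma_j$ and subtract $|\sigma_j|$ from the letters in $R_j$, leaving
all positions unchanged. This gives words
$\sigma'=\sigma'_1\cdots\sigma'_k$ and $\rho'$ with
$\st(\sigma')=\st(\sigma)$ and $\st(\rho')=\st(\rho)$. In particular the
layers of $\rho'$ are the shifted sets $R'_1,\dots,R'_k$, and
\begin{equation}\label{above}
  R'_1\prec\sigma'_1\prec R'_2\prec\sigma'_2\prec\dots\prec R'_k\prec\sigma'_k.
\end{equation}
We define
$$\phi_i(\pi)=\sigma'\,n\,\rho'.$$
Note that $\phi_1(\pi)=n\pi$. The picture shows that
$\phi_3(21586473)=327985461$, an example borrowed from~\cite{CKS}; here
$\sigma_2$ and $\sigma_4$ are empty.

\begin{center}
\begin{tikzpicture}[scale=0.42, every node/.style={font=\footnotesize}]
  \begin{scope}
    \foreach \lo/\hi/\nr in {3/3/1, 4/4/2, 6/7/3, 8/8/4} {
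      \filldraw[fill=black!15] (3.5,\lo-0.5) rectangle (8.5,\hi+0.5);
      \node[right] at (8.5,{(\lo+\hi)/2}) {$R_{\nr}$};
    }
    \draw[black!50] (0.5,0.5) rectangle (8.5,8.5);
    \draw[very thick] (0.5,0.5) rectangle (2.5,2.5);
    \draw[very thick] (2.5,4.5) rectangle (3.5,5.5);
    \node[left] at (0.5,1.5) {$\sigma_1$};
    \node[left] at (0.5,5) {$\sigma_3$};
    \foreach \px/\py in {1/2,2/1,3/5,4/8,5/6,6/4,7/7,8/3}
      \node at (\px,\py) {$\py$};
  \end{scope}
  \draw[->, semithick] (10.9,4.5) -- (12.9,4.5)
    node[midway, above] {$\phi_3$};
  \begin{scope}[xshift=14.5cm]
    \foreach \lo/\hi/\nr in {1/1/1, 4/4/2, 5/6/3, 8/8/4} {
      \filldraw[fill=black!15] (4.5,\lo-0.5) rectangle (9.5,\hi+0.5);
      \node[right] at (9.5,{(\lo+\hi)/2}) {$R'_{\nr}$};
    }
    \draw[black!50] (0.5,0.5) rectangle (9.5,9.5);
    \draw[very thick] (0.5,1.5) rectangle (2.5,3.5);
    \draw[very thick] (2.5,6.5) rectangle (3.5,7.5);
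    \node[left] at (0.5,2.5) {$\sigma'_1$};
    \node[left] at (0.5,7) {$\sigma'_3$};
    \foreach \px/\py in {1/3,2/2,3/7,4/9,5/8,6/5,7/4,8/6,9/1}
      \node at (\px,\py) {$\py$};
  \end{scope}
\end{tikzpicture}
\end{center}

\begin{lemma}\label{lemma_phi}
  For $n\ge2$, the map $(i,\pi)\mapsto\phi_i(\pi)$ is a bijection from
  the pairs in which $\pi$ is an avoider of length $n-1$ and
  $1\le i\le\lmax(\pi)$ onto the indecomposable avoiders of length $n$.
  Moreover, $\lmax\phi_i(\pi)=i$.
\end{lemma}

\begin{proof}
  An indecomposable permutation of length $n$ does not end with $n$.
  So consider any permutation $\sigma' n\rho'$ of length $n$ with
  $\rho'$ nonempty, and let $R'_1,\dots,R'_k$ be the layers of $\rho'$.
  The word $n\rho'$ has one more layer, $\{n\}$. It is an avoider
  exactly when $\rho'$ is, since neither pattern begins with its largest
  letter. By Lemma~\ref{lemma_layers}, applied to the cut in front of
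  $n$, our permutation is an avoider if and only if $\sigma'$ and
  $\rho'$ are avoiders and $\sigma'=\sigma'_0\sigma'_1\cdots\sigma'_k$
  with
  $$
  \sigma'_0\prec R'_1\prec\sigma'_1\prec\dots\prec R'_k\prec\sigma'_k\prec n.
  $$
  If $\sigma'_0$ is nonempty, it splits off as a summand. If it is
  empty, then $1$ comes after $n$, and the permutation is
  indecomposable. Thus the indecomposable avoiders of length $n$ are the
  permutations $\sigma' n\rho'$ in which $\sigma'$ and
  $\rho'\ne\emptyword$ are avoiders satisfying \eqref{above}.

  On the other hand, a pair $(i,\pi)$ is the same thing as a cut of an
  avoider of length $n-1$. By Lemma~\ref{lemma_layers}, these cuts are
  the factorized permutations $\sigma\rho$ in which $\sigma$ and
  $\rho\ne\emptyword$ are avoiders satisfying \eqref{below}. (Such a
  factorization is automatically a cut, as $\sigma\prec R_k$.) The
  exchange turns \eqref{below} into \eqref{above}, the opposite
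  exchange undoes it, and both preserve the standardizations of the two
  parts. Hence the map is a bijection. Finally,
  $\lmax\phi_i(\pi)=\lmax(\sigma')+1=i$.
\end{proof}

So every nonempty avoider has exactly one of the forms
\begin{equation}\label{perm_forms}
  1,\qquad
  \phi_i(\pi)\ \text{ with } 1\le i\le\lmax(\pi),\qquad
  \pi\oplus\tau\ \text{ with $\pi$ indecomposable},
\end{equation}
where $\pi$ and $\tau$ are nonempty avoiders, and $i$, $\pi$ and $\tau$
are unique.

\section{The bijection between trees and avoiders}\label{bijection}

Matching \eqref{tree_forms} with \eqref{perm_forms}, we set
\begin{equation}\label{def_f}
  f(e)=1,\qquad
  f(\lambda_i(u))=\phi_i(f(u)),\qquad
  f(u\oplus v)=f(u)\oplus f(v),
\end{equation}
with $u$ indecomposable in the last equation. By induction on $n$, this
is a well-defined bijection from trees with $n$ edges to avoiders of
length $n$ that preserves indecomposability and sends $\rt$ to $\lmax$.
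The case $n=1$ is clear. For $n\ge2$, the induction hypothesis says
that $f$ matches the admissible pairs $(i,u)$ and $(u,v)$ in
\eqref{tree_forms} with the admissible pairs $(i,\pi)$ and $(\pi,\tau)$
in \eqref{perm_forms}. Furthermore,
$\rt\lambda_i(u)=i=\lmax\phi_i(\pi)$, and both $\rt$ and $\lmax$ are
additive under $\oplus$.

For instance, $f$ sends the tree
$t=\lambda_3\big(\lambda_1(e)\oplus\lambda_2(e\oplus e)\big)\oplus\lambda_1(e)$
to
$$
\phi_3(21\oplus231)\oplus21=\phi_3(21453)\oplus21
=325641\oplus21=32564187.
$$
On both $t$ and $f(t)$ the seven statistics take the values
$(2,4,4,3,2,2,1)$.

\section{Statistics on \btrees}

We shall see that the two lists of statistics obey the same
recurrences, collected in the table below. Each row describes one
statistic $s$. The \emph{atom} is the tree $e$ or the permutation $1$,
and on it all the statistics equal $1$. In the last column $u$ is
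indecomposable, and $[P]$ is $1$ if $P$ holds and $0$ otherwise.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{ll|l|l}
  \text{trees} & \text{avoiders}
    & s(\lambda_i(u))\text{ or }s(\phi_i(u)) & s(u\oplus v)\\ \hline
  \sub    & \comp  & 1              & 1+s(v)\\
  \leaves & 1+\asc & s(u)           & s(u)+s(v)\\
  \rt     & \lmax  & i              & s(u)+s(v)\\
  \lpath  & \lmin  & s(u)+1         & s(u)\\
  \rpath  & \rmax  & s(u)+1         & s(v)\\
  \lsub   & \ldr   & s(u)+[i=1]     & s(u)\\
  \bet    & \lir   & \min\{i,s(u)\} & s(u)+[u\text{ is the atom}]\,s(v)
\end{array}
$$

\begin{lemma}\label{lemma_tree_stats}
  The seven statistics on \btrees\ satisfy the recurrences in the table.
\end{lemma}

\begin{proof}
  The first six rows are immediate from the definitions of $\lambda_i$
  and $\oplus$. For the last, let $z$ be an internal node of $t$,
  possibly the root, and let $\lft(z)$ be the number of leaves to the
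  left of the subtree at $z$. By induction from the leaves up, that
  subtree has at least $\lab(z)$ leaves. So, unless the process defining
  $\bet$ has already stopped, $z$ stops it at leaf number
  $\lft(z)+\lab(z)$. Therefore
  $$\bet(t)=\min_z\,\big(\lft(z)+\lab(z)\big).$$
  Passing from $u$ to $\lambda_i(u)$ replaces the term $\rt(u)$ by two
  terms equal to $i\le\rt(u)$, so the minimum becomes
  $\min\{i,\bet(u)\}$. Passing from $v$ to $e\oplus v$ adds $1$ to every
  term. If $u\ne e$ is indecomposable, the child of its root is internal
  and contributes the term $\rt(u)$, so $\bet(u)\le\rt(u)$ is attained
  at a nonroot node of $u$. The nonroot nodes of $u$ keep their terms in
  $u\oplus v$, and all other terms exceed $\rt(u)$, because
  $\leaves(u)\ge\rt(u)$. Hence $\bet(u\oplus v)=\bet(u)$.
\end{proof}

\section{Statistics on avoiders}

\begin{lemma}\label{lemma_perm_stats}
  The seven statistics on avoiders satisfy the recurrences in the table.
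\end{lemma}

\begin{proof}
  The last column follows from the definition of $\oplus$: there is an
  ascent where the summands meet, and $1$ is the only indecomposable
  permutation that is increasing.

  For the other column, compare the $i$th cut $\pi=\sigma\rho$ with
  $\phi_i(\pi)=\sigma'n\rho'$. If $i=1$, then $\phi_1(\pi)=n\pi$ and all
  seven formulas are clear. Let $i>1$, so that $\sigma$ is nonempty, and
  recall that $\st(\sigma')=\st(\sigma)$ and $\st(\rho')=\st(\rho)$. The
  rows for $\comp$ and $\lmax$ are part of Lemma~\ref{lemma_phi}.

  The last letters of $\sigma$ and $\sigma'$ are ascents, and $n$ is
  not. So both permutations have $\asc(\sigma)+1+\asc(\rho)$ ascents,
  and both have $\ldr$ equal to $\ldr(\sigma)$. The right-to-left maxima
  of $\pi$ are those of $\rho$, while those of $\phi_i(\pi)$ are $n$ and
  those of $\rho'$.

  If $\sigma$ is increasing, it has length $i-1$, and
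  $\lir\phi_i(\pi)=i\le\lir(\pi)$. Otherwise
  $\lir\phi_i(\pi)=\lir(\pi)=\lir(\sigma)\le\lmax(\sigma)<i$.

  Lastly, let $\sigma_j$ be the first nonempty block of $\sigma$. By
  \eqref{below}, exactly $j-1$ layers of $\rho$ lie below $\min\sigma$,
  and by \eqref{above}, exactly $j$ layers of $\rho'$ lie below
  $\min\sigma'$; the other layers lie above. Each layer contains one
  left-to-right minimum of its word. Thus
  $\lmin(\pi)=\lmin(\sigma)+j-1$ and
  $\lmin\phi_i(\pi)=\lmin(\sigma)+j$.
\end{proof}

\begin{theorem}[Claesson, Kitaev and Steingr\'{\i}msson]\label{thm_f}
  For every $n\ge1$, the map $f$ defined by \eqref{def_f} is a bijection
  from \btrees\ with $n$ edges onto avoiders of length $n$, and for
  every such tree $t$,
  \begin{multline*}
    (\sub,\leaves,\rt,\lpath,\rpath,\lsub,\bet)(t)\\
    =(\comp,1+\asc,\lmax,\lmin,\rmax,\ldr,\lir)(f(t)).
  \end{multline*}
\end{theorem}

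\begin{proof}
  We saw in Section~\ref{bijection} that $f$ is a bijection. The two
  sides agree for $t=e$, and by \eqref{def_f} and
  Lemmas~\ref{lemma_tree_stats} and~\ref{lemma_perm_stats} they satisfy
  the same recurrences. The result follows by induction on $n$.
\end{proof}

\section{A comparison with the original bijection}\label{compare}

The proof is complete, and this section only serves to identify $f$.
The bijection in~\cite{CKS} is also given by \eqref{def_f}, with
$\phi_1(\pi)=n\pi$, but for $i>1$ the image of the $i$th cut
$\sigma\rho$ is $\psi(\sigma n\rho)$, defined as follows. Split $\sigma$
into maximal factors with consecutive values. For each of them, let $w$
be the subsequence of $\rho$ formed by the letters above that factor
and below the next one, if there is a next one. Write $w=w'yw''$ with
$y=\min w$, let $m$ be the number of letters of $w''$ that are smaller
than all letters of $w'$, and add $m+1$ to the letters of the factor.
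Then refill the part to the right of $n$ with the unused values,
keeping its standardization.

By \eqref{below}, the factors in question are the nonempty blocks
$\sigma_j$. For such a block, $w$ consists of the layers
$R_j,\dots,R_l$ for some $l\ge j$, and $y=y_j$. The letters of $\rho$ to
the left of $y_j$ are all at least $y_{j+1}$, so every letter of $R_j$
other than $y_j$ is counted by $m$. No letter of a higher layer is
counted, since if $l>j$ then $y_{j+1}$ belongs to $w'$. Thus
$m+1=|R_j|$, and $\psi(\sigma n\rho)=\sigma'n\rho'$. The two bijections
are the same.

\end{document}
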